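# Avoiding shared clocks in arbitrary networks of timed automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balaguer and Chatain showed how to remove shared clocks from a network of two timed automata in which only one reads the clocks of the other. They left open mutual reading and larger networks. For deterministic networks of any size, with arbitrary sharing, we give a necessary and sufficient condition for removing shared clocks. The condition is PSPACE-complete, and we construct the implementation whenever it holds. Copying clocks at synchronisations suffices for up to three components. From four components on, clocks must in general also be compared. For nondeterministic networks we obtain a sufficient condition, and we show that the original problem of Balaguer and Chatain is undecidable.

## 1. Previous results

Balaguer and Chatain [2] consider networks $A_1\parallel A_2$ in which only $A_2$ reads foreign clocks. They ask for a network $A_1'\parallel A_2'$ without shared clocks, which may refine the synchronisation alphabet and copy clocks during synchronisations. Three pairs of systems must be weakly timed bisimilar:

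- **(BC1)** the two networks;
- **(BC2)** $A_1'$ and $A_1$ on their own;
- **(BC3)** the contextual systems of $A_2'$ and $A_2$.

Here synchronisations are labelled with the state reached by the first automaton, and a map $\psi$ translates new labels into old ones.

A *contextual state* $(S_1,s_2)$ consists of a state of $A_2$ and the set of states that $A_1$ may be in. A delay replaces $S_1$ by the states reachable in that time through local actions of $A_1$. A local step of $A_2$ keeps the members of $S_1$ that allow it. A synchronisation is available if some member allows it, and it reveals the new state of $A_1$.

The main theorem of [2] constructs $A_1'\parallel A_2'$ when the contextual system has *no restriction*, meaning that the local steps of $A_2$ do not depend on the choice of a member of $S_1$. For deterministic $A_2$ the condition is also necessary, and the problem is PSPACE-complete.

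The first two open problems listed in [2] are mutual reading and more than two automata. For nondeterministic $A_2$, that paper gives no decision procedure. I know of no later progress on these questions.

## 2. Definitions and new results

**Networks.** There are processes $1,\dots,n$ and finitely many actions. Each action $a$ has a nonempty set $\mathrm{dom}(a)$ of participants. It is *local* if it has one participant, and a *meeting* otherwise.

Process $i$ is a timed automaton [1] that resets only its own clocks $X_i$. Guards and invariants are Boolean combinations of constraints $x\bowtie c$, where $x$ is *any* clock of $X=\bigsqcup_i X_i$ and $c\in\{0,\dots,M\}$. This also covers a clock reset by several processes, since such a clock is a minimum of owned clocks.

An action fires one edge in each participant. All invariants hold initially and must hold at all times. A network is *deterministic* if it has no silent edges and each location has at most one edge per action. Unlike [2], we impose no non-Zeno convention on networks or their implementations.

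**Local networks.** In a *local network*, the invariants and silent edges of a process use only its own clocks. Each action has finitely many *joint edges*. A joint edge specifies the source and target locations of the participants and tests their clocks. It may reset these clocks or copy them into one another. Its guard may contain constraints $x-y\bowtie c$. If no guard does, the network is *diagonal-free*.

An *implementation* of $N$ is a local network, with the same actions and domains, that is weakly timed bisimilar to $N$.

**Views.** An *event* is an action with a timestamp. A *behaviour* $(w,t)$ is a finite word $w$ of events with nondecreasing timestamps, all at most $t$. Let $L$ be the set of behaviours of runs of $N$, where $t$ is the end time of the run.

A *history* is a word of events modulo commutation of adjacent events with disjoint domains. We identify it with its causal partial order, and write $[w]$ for the history of $w$. An *ideal* is a downward closed set of events. The *view* $\partial_iT$ is the ideal generated by the events of process $i$ in $T$. A pair $(V,t)$ is *possible for $i$* if $V=\partial_i[w]$ for some $(w,t)\in L$.

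**Definition.** $N$ is *view-closed* if $L$ contains every behaviour $(w,t)$ such that, for every $i$, the pair $(\partial_i[w],t)$ is possible for $i$.

This is a timed, causal analogue of the product conditions used in untimed distributed synthesis [4].

**Theorem A.** A deterministic network, with any number of processes and any pattern of shared clocks, has an implementation if and only if it is view-closed. An implementation can then be constructed effectively. Deciding whether one exists is PSPACE-complete, with $n$ part of the input.

**Theorem B.**

1. If every meeting misses at most one process, in particular if $n\le3$, the implementation in Theorem A can be chosen diagonal-free. If the invariants of $N$ are conjunctions of upper bounds, it can moreover be written in the syntax of [2].
2. Some deterministic view-closed network with four processes has no diagonal-free implementation.

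**Theorem C.** It is undecidable whether a given $A_1\parallel A_2$ admits an $A_1'\parallel A_2'$ satisfying (BC1)–(BC3). This holds even when $A_1$ is deterministic and both automata are non-Zeno and have no silent edges.

The constructions also apply to a nondeterministic $N$. Decorate each step, silent or not, with its participants' source locations, target locations, and sets of own clocks that are zero after the step. Using the decorated steps as actions gives a deterministic network $N^\sharp$ with the same states and steps. Erasing decorations preserves weak bisimilarity, which gives the following.

**Corollary.** If $N^\sharp$ is view-closed, then $N$ has an implementation, which can be chosen diagonal-free when $n\le3$.

Section 6.4 shows how this contains the construction of [2]. Theorem C shows that no decidable criterion extends the equivalence in [2] to all nondeterministic $A_2$. I make no claim about the size of the implementations.

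## 3. Necessity and complexity

In Sections 3–7, $N$ is deterministic.

### 3.1 Necessity

Let $N'$ implement $N$. Every state of $N'$ reached by a behaviour is bisimilar to the unique state of $N$ reached by that behaviour. The processes of $N'$ interact only through joint edges. Hence process trajectories that agree on joint edges can be interleaved into a run.

An *execution* of an ideal $V$ is a family of such trajectories, each stopping at the last event of its process in $V$.

**Lemma 1.** If $(w,t)\in L$ and $V$ is an ideal of $[w]$, then every execution of $V$ extends to a run of $N'$ with behaviour $(w,t)$.

*Proof.* Go through the delays and events of $(w,t)$. Call a process *free* once its prescribed trajectory is exhausted.

Perform each event of $V$ as prescribed. An event outside $V$ has only free participants. It is weakly enabled by bisimilarity, and we keep only its participants' moves. A delay is also weakly enabled. There we keep the moves of the free processes and let the others follow their trajectories. ∎

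Suppose all views of $(w,t)$ are possible. We prove $(w,t)\in L$ by induction on the length of $w$.

Let $w=w'e$, with $e$ at time $s$. Truncating the witnesses shows that all views of $(w',s)$ are possible, so $N'$ has a run $\rho$ for $(w',s)$. The witness of a participant of $e$, cut after $e$, is a behaviour in $L$ in which $e$ has the same strict causal past $V$. By Lemma 1, it has a run $\rho'$ that agrees with $\rho$ on $V$. Let the participants of $e$ follow $\rho'$ and the others follow $\rho$. This is a run for $(w,s)$. If $w$ is empty, take the empty run instead.

For each $i$, restrict this run to $\partial_i[w]$ and extend the restriction to a run for the witness of $(\partial_i[w],t)$. This provides a silent continuation of process $i$ from its last event to time $t$. Together these continuations give a run for $(w,t)$. Thus $N$ is view-closed.

### 3.2 Complexity

First test the following property on the region graph. Whenever actions $a,b$ have disjoint domains and $ab$ can fire in zero time from a reachable state, so can $ba$. View-closure implies this property. By determinism, $ab$ and $ba$ reach the same state. So if the test succeeds, membership of $(w,t)$ in $L$ depends only on $[w]$ and $t$.

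Next search for $(w,t)\notin L$ and $(w_i,t)\in L$ with $\partial_i[w_i]=\partial_i[w]$ for all $i$. Guess a single timed word made of the events of $w$, some tagged as shared with $w_i$, and of events private to each $w_i$. For each $i$ require:

- all events of process $i$ in $w$ and $w_i$ are shared;
- on no process does a shared event follow an unshared event of $w$ or $w_i$.

These conditions take $n^2$ bits to check. They make the shared events a common ideal containing all events of $i$, so the views agree. Conversely, every violation has such an encoding: share $\partial_i[w]$, and at each instant put the events of $w$ before the private ones.

Run $n+1$ copies of $N$ along this word. The copy reading $w$ must fail, through a missing edge, a false guard or a violated invariant. The other copies must reach time $t$. Regions of this product have polynomial size, so the search is in PSPACE.

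For hardness, reduce from reachability in timed automata [1], as in [2]. Process 1 may reset a clock $x$ at any time. Process 2 is the given automaton with distinct edge labels. From its target location it can enter a location without invariant, and from there fire an edge guarded by $x=0$.

If the target is unreachable, no foreign clock is ever read, and the network is view-closed. Otherwise consider firing the last edge at a positive time with no reset of $x$. This behaviour is not in $L$, although both its views are possible.

## 4. Tools

In Sections 4–6, $N$ is view-closed. Call $(T,t)$ *valid* if $T=[w]$ for some $(w,t)\in L$. By view-closure, the choice of time-ordered word $w$ does not matter. Two states are *equivalent* if they differ only in clocks that exceed $M$ in both. Equivalent states allow the same continuations.

Both constructions aim at the following property.

**Lemma 2.** Suppose a local network behaves as follows, up to silent moves, after every behaviour in $L$:

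- an action is enabled exactly when the view it gives its participants is possible;
- a process can wait until $t$ exactly when its view is possible at $t$.

Then it implements $N$.

*Proof.* By view-closure, a step is available exactly when it extends the behaviour within $L$. Relate the states reached by the same behaviour. ∎

### 4.1 Supports

A *date* is a nonnegative real. An *automorphism* is an increasing bijection $\pi$ of the dates with $\pi(t+1)=\pi(t)+1$. Automorphisms fix the integers and map runs to runs. A finite set of dates *supports* an object if every automorphism fixing these dates fixes the object. Only their fractional parts matter.

We use the least-support property of [3, 5].

**Lemma 3.** If $S$ and $S'$ support an object, then so does the set of their common fractional parts.

*Proof.* Assume $S,S'\subset(0,1)$. It suffices to remove one $s\in S\setminus S'$ from $S$. Let $\pi$ fix $S\setminus\{s\}$ and move $s$. Choose $\pi_1$ fixing $(S\cup S')\setminus\{s\}$ and moving $s$ slightly towards $\pi(s)$. Choose $\pi_2$ fixing $S$ with $\pi_2\pi_1(s)=\pi(s)$. Both $\pi_1$ and $\pi_2$ fix the object. Since $\pi$ agrees with $\pi_2\pi_1$ on $S$, it fixes the object too. ∎

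### 4.2 Tame relations

The *$p$-type* of dates $d_1,\dots,d_m$, with $d_0=0$, records:

- the order of their fractional parts;
- the residues $\lfloor d_h\rfloor \bmod p$;
- the differences $\lfloor d_h\rfloor-\lfloor d_l\rfloor$, truncated to $[-p,p]$.

A relation is *tame* if it is a union of $p$-types for some $p$. We allow additional arguments from finite sets. Part (b) below is a variant of the definability of timed reachability [6, 9].

**Lemma 4.**

(a) Tame relations are effectively closed under first-order definitions.

(b) Consider a timed automaton, possibly with silent edges and Boolean invariants. Suppose each word it accepts contains each of $m$ marker letters exactly once. Then the set of tuples of marker dates is effectively tame.

*Proof.* (a) A type is a condition on fractional parts together with an independent condition on integer parts. Eliminate quantifiers separately in $([0,1),0,<)$ and in $(\mathbb N,0,+1,<)$ with congruences.

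(b) Make the automaton emit a letter $\bullet$ at each positive integer time, before anything else at that time. For each marker, add a clock that is reset at the marker and then with period 1. The final region now gives the fractional order of the marker dates.

For each such order, the region automaton gives a regular language over $\bullet$ and the markers, once other letters are erased. Fix the order of the markers and the states in which they are read. The numbers of $\bullet$'s in the successive gaps then range independently over ultimately periodic sets. So the realised combinations of integer parts and fractional order are described by $p$-types.

Finally, two tuples with the same integer parts and fractional order differ by an automorphism, and automorphisms preserve acceptance. ∎

### 4.3 Tracking types

A process can maintain the $p$-type of a bounded list of past dates, including 0, together with the current time.

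For each stored date $d$, it keeps a *phase clock* showing the fractional part of $\mathit{now}-d$. This clock is reset silently when it reaches 1. A *tick* is an instant at which some phase clock is reset. The location stores the $p$-type of the list together with the last tick.

This type identifies a clock $z'$ reset at the last tick and a clock $z$ that will tick next. It also determines the type of the list with the current time in each of the three cases
$$z'=0,\qquad z'>0\wedge z<1,\qquad z=1.$$
In the last case a silent edge updates the location. Visible edges require $z<1$. The process can therefore add the current time to its list, and drop other dates as it does so, without diagonal guards.

### 4.4 Finite information about the causal past

Zielonka's theorem [12] states that every regular language of untimed histories is accepted by a deterministic finite asynchronous automaton. In such an automaton, an action reads and changes only the states of its participants. The gossip automaton [10] is an asynchronous automaton that lets the participants of an event decide who has the latest information about each process. Both are effective.

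**Fact 5.** With finite local memory, the participants of each event can evaluate any fixed finite list of regular properties of its untimed causal past.

Indeed, run complete Zielonka automata for these properties. Let each process store the latest known state of every process, updated by gossip. At an event, the participants then know the global state reached on its causal past.

## 5. The general construction

A process cannot simply simulate the others, as in [2]. It learns of their events late, from several sources, and up to different dates. We show that bounded information about its view nevertheless suffices.

### 5.1 Summaries

The *frontier* of a history $V$ is $(f_1,\dots,f_n)$, where $f_j$ is the date of the last event of $j$, or 0 if there is none. Put
$$\mathrm{Res}(V)=\{(U,t): (VU,t)\text{ is valid}\}.$$
Note that $U$ may contain events earlier in time than some events of $V$. Call $V$ *feasible* if $\mathrm{Res}(V)\neq\emptyset$. Write $V\equiv V'$ if the two histories have the same frontier and the same set $\mathrm{Res}$. Clearly $V\equiv V'$ implies $VU\equiv V'U$.

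By determinism, the events of process $k$ up to and including time $s$ determine its location and the last reset dates of its clocks. Denote these data by $\mathrm{st}_k(V,s)$, with dates below $s-M$ replaced by $\bot$. The *summary* $\sigma(V)$ consists of the frontier and all the $\mathrm{st}_k(V,f_j)$. Besides the frontier, it contains at most $B=n|X|$ dates.

**Lemma 6.** If $V,V'$ are feasible and $\sigma(V)=\sigma(V')$, then $V\equiv V'$.

*Proof.* Let $(VU,t)$ and $(V'U',t')$ be valid. By symmetry, it suffices to show that $(V'U,t)$ is valid.

Let $s_1<\dots<s_m$ be the frontier dates. Let $V_h,V'_h$ consist of the events of $V,V'$ at times $\le s_h$. Let $U_h,U'_h$ consist of the events of $U,U'$ at times $<s_h$. Then $(V_hU_h,s_h)$ and $(V'_hU'_h,s_h)$ are valid, being prefixes of valid behaviours.

The histories $V_hU_h$ and $V'_hU_h$ determine equivalent states at time $s_h$. Indeed, if $f_k\ge s_h$, process $k$ has no event in $U_h$, and its state is recorded in the summary. If $f_k<s_h$, it starts from the recorded state $\mathrm{st}_k(V,f_k)$ and performs the same events of $U_h$ in both histories.

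We show by induction that $(V'_hU_h,s_h)$ is valid. This holds for $h=1$, since $U_1$ and $U'_1$ are empty.

Write $V_{h+1}=V_hY$ and $U_{h+1}=U_hZ$. The events of $Y$ and of $V'_{h+1}\setminus V'_h$ involve only processes with $f_k>s_h$. Those of $U_{h+1}$ and $U'_{h+1}$ involve only processes with $f_k\le s_h$. By the induction hypothesis and the equivalence of states, $(V'_hU_hYZ,s_{h+1})$ is valid. Now consider the history $V'_{h+1}U_{h+1}$.

- A process with $f_k\le s_h$ has the same view as in $V'_hU_hYZ$.
- A process with $f_k>s_h$ has the same view as in $V'_{h+1}U'_{h+1}$.

View-closure completes the induction.

At time $s_m$, both $V$ and $V'$ are exhausted and the states are equivalent. So the rest of $U$ can be played up to time $t$. ∎

The next lemma is the usual diamond argument for asynchronous automata [7, 12].

**Lemma 7.** Let $U_1,U_1'$ involve only processes in a set $D$, and $U_2,U_2'$ only processes outside $D$. If $T\equiv T'$, $TU_1\equiv T'U_1'$ and $TU_2\equiv T'U_2'$, then $TU_1U_2\equiv T'U_1'U_2'$.

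*Proof.* $TU_1U_2\equiv T'U_1'U_2\equiv TU_1'U_2=TU_2U_1'\equiv T'U_2'U_1'=T'U_1'U_2'$. ∎

**Lemma 8.** The following relations are effectively tame:

- $\mathrm{Wait}_i$: the pairs $(\sigma(V),t)$ such that $(VU,t)$ is valid for some $U$ without events of $i$;
- $\mathrm{App}_a$: the triples $(\sigma(V),t,\sigma(V(a,t)))$ with $V(a,t)$ feasible;
- $\mathrm{Dia}_D$: the quadruples of summaries of $T,TU_1,TU_2,TU_1U_2$, where $TU_1U_2$ is feasible and the domains are as in Lemma 7;
- $\mathrm{Eq}$: the pairs $(\sigma(V),\sigma(V'))$ with $V,V'$ feasible and $V\equiv V'$.

*Proof.* Each of the first three relations asserts the existence of a fixed number of pieces whose concatenation is valid. So does the property of being the summary of a feasible history.

Merge the pieces into one timed word, tagging each event with its piece and breaking ties in the order of the pieces. A timed automaton checks that the pieces occur in the right order on each process, and simulates $N$. It checks the dates of the summaries against markers. This needs only finite control, tests for zero delay, and comparisons with $M$. Lemma 4(b) applies.

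For Eq, take two summaries of feasible histories with the same frontier. By Lemma 6, they fail Eq exactly when, possibly after swapping them, there are $V,V'$ with these summaries and $U,U',t,t'$ such that $(VU,t)$ and $(V'U',t')$ are valid but $(V'U,t)$ is not. Three copies of $N$ check this in the same way. The failure of the third copy can be detected because $N$ is deterministic. Conclude by Lemma 4(a). ∎

### 5.2 Codes

Summaries cannot be maintained directly, because process $k$ need not know at time $f_j$ that its state should be recorded. We store instead a description of equivalent summaries.

A *code* $c$ consists of a frontier, $B$ dates called *anchors*, and a *template* from a finite set. The template specifies:

- the locations and the $\bot$ entries of a summary;
- the number $\lfloor f_j\rfloor-\lfloor d\rfloor\in\{0,\dots,M\}$ for each date $d$ in $\mathrm{st}_k(\cdot,f_j)$;
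- the fractional order of these dates, the frontier, the anchors and 0.

Let $[c]$ be the set of tuples that match $c$. Any two of them differ by an automorphism fixing the frontier and the anchors. We say that $c$ *codes* $V$ if $[c]$ is nonempty and each member is the summary of a feasible history $\equiv V$. For feasible $V$, this is a tame relation between $c$ and $\sigma=\sigma(V)$:
$$\mathrm{Code}(c,\sigma)\iff [c]\ne\emptyset\ \wedge\ \forall\sigma'\in[c]\ \mathrm{Eq}(\sigma,\sigma').$$

**Lemma 9.** Let $V$ be feasible.

(a) The dates in a code of $V$ support the $\equiv$-class of $V$.

(b) If $F$ supports this class, then $V$ has a code with anchors in $F\cup\{0\}$.

*Proof.* (a) Take $V_0\equiv V$ with $\sigma(V_0)\in[c]$. If $\pi$ fixes the dates of $c$, then $\sigma(\pi V_0)=\pi\sigma(V_0)\in[c]$. By Lemma 6, $\pi V\equiv\pi V_0\equiv V$.

(b) By Lemma 6, the dates of $\sigma(V)$ support the class. By Lemma 3, so does the frontier together with at most $B$ members of $F$. Take these members as anchors, padded with 0, and take the template of $\sigma(V)$. Every match is $\sigma(\pi V)$ for some $\pi$ fixing the frontier and the anchors, and then $\pi V\equiv V$. ∎

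**Lemma 10.** There is a computable $p$ such that the following operations can be done by inspecting only the templates and the $p$-type of the input dates. Every output date is an input date or 0.

1. From $t$ and a code of a view $V$ of $i$, decide whether $(V,t)$ is possible for $i$.
2. From $t$ and a code of $V$, decide whether $V(a,t)$ is feasible, and if so produce a code of it.
3. From $D$ and codes of $T,TU_1,TU_2$ as in Lemma 7, with $TU_1U_2$ feasible, produce a code of $TU_1U_2$.

*Proof.* The two tests are first-order definable from Code, $\mathrm{Wait}_i$ and $\mathrm{App}_a$.

For operation 3, let $c_0,c_1,c_2$ be the inputs. By Lemma 9(a) and Lemma 7, applied to $\pi T,\pi U_1,\pi U_2$, their dates support the class of $TU_1U_2$. They also include its frontier. By Lemma 9(b), one of the finitely many candidates $c$ built from these dates and 0 codes $TU_1U_2$. By Lemma 7, a candidate does so exactly when
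$$\exists\sigma_0,\dots,\sigma_3:\quad \mathrm{Dia}_D(\sigma_0,\dots,\sigma_3)\wedge\bigwedge_{h<3}\mathrm{Code}(c_h,\sigma_h)\wedge\mathrm{Code}(c,\sigma_3).$$
This condition is tame. Output the first candidate that satisfies it.

The code in operation 2 is found in the same way, using $\mathrm{App}_a$ and the fact that $\equiv$ is a right congruence. ∎

### 5.3 The protocol

Let $\mathrm{Lat}(V)$ be the family of ideals generated from $\emptyset,\partial_1V,\dots,\partial_nV$ by unions and intersections. It contains $V$, and it is indexed by a finite set of terms depending only on $n$. A process with view $V$ stores a code of each member of $\mathrm{Lat}(V)$. The bookkeeping follows the pattern of the untimed constructions [7, 12].

If $V$ is an ideal of $W$, then
$$\partial_jW\cap V=\bigcup\{\partial_lV:\text{ the last event of $l$ in $V$ lies in }\partial_jW\}.\tag{1}$$
The inclusion $\supseteq$ is clear. For $\subseteq$, join an event of the left side to the last event of $j$ in $W$ by a chain in which each step goes to the next event of some process. The last member of this chain in $V$ is the last event in $V$ of some process $l$, as required.

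By (1) and distributivity, $I\in\mathrm{Lat}(W)$ implies $I\cap V\in\mathrm{Lat}(V)$.

Consider a proposed event $e$ whose participants have views $V_1,\dots,V_r$. Put $W_h=V_1\cup\dots\cup V_h$. We compute codes for $\mathrm{Lat}(W_h)$ by induction on $h$.

Write $I\in\mathrm{Lat}(W_h)$ as $I_1\cup I_2$, where
$$I_1=I\cap W_{h-1}\in\mathrm{Lat}(W_{h-1}),\qquad I_2=I\cap V_h\in\mathrm{Lat}(V_h).$$
Since $V_h$ is a view in $W_h$, we also have $I_2\in\mathrm{Lat}(W_h)$. Hence $I_1\cap I_2=I_2\cap W_{h-1}\in\mathrm{Lat}(W_{h-1})$. So codes of $I_1$, $I_2$ and $I_1\cap I_2$ are available.

The sets $I_1\setminus I_2$ and $I_2\setminus I_1$ involve disjoint sets of processes, because events sharing a process are comparable. Moreover $I$ is feasible, being an ideal of the current valid history. Operation 3 therefore gives a code of $I$.

The terms and the sets $D$ used here are determined by finitely many first-order properties of the untimed causal past of $e$. These properties are regular, so Fact 5 supplies them.

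The new view is $W_re$. It is possible at the date of $e$ exactly when it is feasible, since a witness can be cut after $e$. Operation 2 tests this and produces a code. The ideal $\partial_j(W_re)$ is $W_re$ if $j$ participates in $e$, and $\partial_jW_r$ otherwise. So we now have codes for all of $\mathrm{Lat}(W_re)$.

### 5.4 Realisation with clocks

Each process tracks the dates of its codes as in Section 4.3. For each stored date $d$, it also keeps an *age clock* $\mathit{now}-d$.

At an event, comparisons between the participants' phase clocks give the fractional order of all their dates. Comparing differences of age clocks with constants then gives the truncated differences of integer parts. The residues are in the locations. So finitely many guards determine the joint $p$-type, and the update of Section 5.3 is a single joint edge that copies and resets clocks.

Operation 1 determines the invariant. It is $z\le1$ if the view is possible at the next tick. Otherwise it is $z<1$ if the view is possible between the ticks, and $z'\le0$ if not.

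Lemma 2 applies. With Section 3, this proves **Theorem A**. ∎

## 6. Copying suffices for three processes

Assume that every meeting misses at most one process. Treat time 0 as a meeting of all processes. The *box* of a valuation is the list of truth values of the constraints $x\bowtie c$ with $c\le M$.

Without diagonal guards, a process does not know the fractional order of the clocks it receives. We show that it learns this order by the time the order matters.

### 6.1 What must be known

Let $m$ be a meeting at time $s$, with causal past $V_m$ (including $m$). Let $K_m$ be the set of end states, up to equivalence, of the valid pairs $(V_mU,s)$ in which $U$ consists of local events of the absent process, if there is one.

For a participant $j$, a *$j$-run* is a run that starts in $K_m$ at time $s$ and in which $j$ attends no meeting. Valid histories in which $m$ is the last meeting of $j$ are exactly those obtained by continuing some such $V_mU$ by a $j$-run.

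The *record* of $j$ at a point of a $j$-run gives its location and, for each of its clocks, the last reset date in that run, or $\star$ if there is none. Let $R_j(m,t)$ be the set of final records of $j$-runs ending at time $t$.

No other process sees the local events that $j$ performs after its last meeting. View-closure therefore gives an exchange property.

**(E)** Let $(T,t)$ be valid, with $m$ the last meeting of $j$. If $u$ is a word of local events of $j$ and $(V_mu,t)$ is possible for $j$, then replacing the events of $j$ after $m$ by $u$ preserves validity.

Now let $m$ be the last meeting of $j$ in the actual run. There are three consequences.

**(F1)** Suppose the last event of $j$ occurred at time $t_0$ and left it with record $q$. Then its view is possible at $t$ exactly when some $j$-run ending at $t$ has record $q$ at a point at time $t_0$, with no event of $j$ after that point. The same test, with $(a,t)$ as the only later event of $j$, decides whether a local action $a$ gives a possible view.

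One direction is immediate. For the other, apply (E) to the run up to that point, inserting the actual events of $j$. The state reached is unchanged, so the rest of the run can follow.

**(F2)** Let $m'$ be a proposed meeting at time $t$ that misses $j$. It is enabled exactly when it is enabled with the participants in their actual states and $j$ in some state given by $R_j(m,t)$. Moreover, $K_{m'}$ is the product of the participants' new states with all the states given by $R_j(m,t)$.

This follows by applying (E) just before and just after $m'$.

**(F3)** At the current time $t$, the set $R_j(m,t)$ has a support of at most $|X|+2$ dates.

Indeed, by (E), every record in it arises from a $j$-run starting in the same state as the actual run. The reset dates of that state, together with $s$ and $t$, form a support.

### 6.2 Describing $K_m$

At time $s$, represent a clock value $v\le M$ by the integer $k=\lceil v\rceil$ and the *alarm* $s+k-v\in[s,s+1)$. Call larger values *large*. The alarm of a date $d$ is the member of $d+\mathbb Z$ in $[s,s+1)$.

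A *description* at time $s$ contains the participants' locations and a value for every clock, represented in this way. For the clocks of an absent process $j$, these are the values they would have if they had not been reset since its last meeting. If $j$ is absent, the description also contains:

- at most $|X|+3$ *anchor alarms*, with their order relative to each other and to $s$;
- a set of *patterns* for the state of $j$.

A pattern gives a location of $j$. It declares each clock of $j$ to be $\star$ (use the listed value), large, or equipped with a given integer $k$. For clocks of the last kind, it gives the order of their alarms among themselves, $s$ and the anchor alarms.

The description denotes the set of all matching states. Everything in it except the values of its alarms is *finite data*.

**Lemma 11.** Take two descriptions at time $s$ with the same finite data. Suppose each alarm either has the same value in both or exceeds $t$ in both. Then they admit the same timed words up to time $t$, from the same locations.

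*Proof.* If $t\ge s+1$, the descriptions are equal. Otherwise choose an increasing bijection of $[s,s+1)$ that fixes $[s,t]$ and carries the anchor alarms of the first description to those of the second.

Given a state of the first description, apply this bijection to the alarms chosen by its pattern. For the other clocks, use the values listed in the second description. The result matches the second description.

A clock whose alarm has changed stays in the same interval $(k-1,k)$ during $[s,t]$ until it is reset. So all boxes along any run are unchanged. ∎

### 6.3 The implementation

Each process keeps its original location and clocks. For each other process, it keeps a description of $K_m$ for their last common meeting $m$, together with copies of the clocks listed in it.

The finite data are stored in the location. An alarm *rings* when a copied clock reaches a known integer: $k$ for a listed clock, and 1 for a copy of the phase clock of an anchor. Alarms equal to $s$ have rung at once.

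Using Section 4.3, the process tracks the date 0, the dates of these meetings, the alarms that have rung, the date of its last event, and the dates in its record. Each of these is the current time when it is added.

The tests in (F1), and membership in $R_j(m,t)$, are tame in the finite data, all the alarms, and the other dates involved. This follows from Lemma 4(b). A timed automaton can guess a matching state using markers and then simulate $N$. Until it is reset, a clock with data $(k,\alpha)$ lies in $(k-1,k)$ before the marker $\alpha$, and equals $k$ plus the time since $\alpha$ afterwards.

Now quantify existentially over the alarms that have not rung, letting them range over $(t,s+1)$ in accordance with the finite data. By Lemma 11 the answers do not change. So these relations are tame in the tracked dates and the current time, and we choose $p$ accordingly.

*Local actions* are guarded by (F1).

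*Delays.* Consider the clocks of the pending alarms and the next phase clock, each with its bound. For each nonempty set $Z$ of them, a silent edge updates the tracked type when exactly the clocks in $Z$ are at their bounds. Visible edges require that none is at its bound.

If (F1) forbids the interval after the last tick, the invariant is $z'\le0$. Otherwise the invariant says that no bound is exceeded and that (F1) holds for the current set $Z$. This is a Boolean combination of diagonal-free constraints on the process's own clocks.

*Meetings.* If all processes attend, they test the original guards and invariants and copy the actual state.

Suppose a meeting at time $t$ misses $j$. Fact 5 identifies a participant that attended the last meeting $m$ of $j$. By tameness, its tracked dates and $t$ support $R_j(m,t)$. By (F3) and Lemma 3, at most $|X|+2$ of these dates suffice. Take them, together with 0, as anchors.

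The matches of one pattern differ by automorphisms that fix the anchors and $t$. Hence $R_j(m,t)$, with large values identified, is a union of patterns. Which anchors have this property, and which patterns occur, are first-order questions. Their answers can therefore be read from the tracked type, after enlarging $p$.

By (F2), these patterns and the boxes of the participants' clocks, including the copies, decide whether the meeting is enabled. They also give the finite data of the new description. Its alarms are passed on by copying clocks.

Lemma 2 now shows that we have a diagonal-free implementation.

### 6.4 Syntax, and comparison with [2]

Put the guards in disjunctive normal form and give each joint edge of a meeting its own synchronisation letter. Each participant then checks its own conjuncts. To eliminate copies within a process, keep in its location a table from clock names to physical clocks, and direct resets and incoming copies to unused clocks.

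It remains to make the invariants conjunctions of upper bounds, assuming that those of $N$ are. We claim that, among the sets $Z$ that can occur, the allowed ones are closed under subsets.

Only the description used in (F1) matters. If all its alarms have rung, the answer depends only on whether the phase clock is in $Z$, and the claim is clear. Otherwise $t<s+1$, and only the order of instants in $[s,s+1)$ matters. Take a witness run and remove its events at time $t$. Slightly postpone some of the ringing alarms, along with any pattern alarms tied to them. No box changes before $t$, and clock values at $t$ only decrease. The run remains a witness, which proves the claim.

So each invariant is a disjunction of conjunctions of upper bounds. Make one copy of the location for each disjunct, and link the copies by silent edges. A permitted delay lies wholly within any disjunct that contains its endpoint, so weak bisimilarity is preserved. (These links can form silent cycles of duration zero.) This proves **Theorem B(1)**. ∎

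Now let $n=2$ and apply the construction to a view-closed $N^\sharp$. The retained locations and clocks define $\psi$, and (BC1) holds. In both networks, a contextual state reached with view $V$ at time $t$ contains exactly the partner's states compatible with $(V,t)$, since by (E) local steps discard none. Its available steps are those leading to possible views. Relating contextual states with the same $(V,t)$ gives (BC3), now for both processes.

Finally, suppose $A_1$ reads only its own clocks and there is no restriction. In [2, Section 3] this hypothesis is used in the following form: the network allows a step as soon as both $A_1$ and the contextual system of $A_2$ allow it. By induction along a behaviour, this implies that $N^\sharp$ is view-closed.

The same hypothesis lets us keep $A_1$, merely splitting and relabelling its synchronising edges, because our second automaton needs only the location and clocks of $A_1$. This gives (BC2). Thus, the non-Zeno convention aside, the construction theorem of [2] is a special case of ours.

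## 7. Four processes need comparisons

Take the domains
$$\mathrm{dom}(a)=\{1,3\},\quad \mathrm{dom}(b)=\{2,4\},\quad \mathrm{dom}(c)=\mathrm{dom}(c')=\{3,4\},\quad \mathrm{dom}(d)=\{1,2\}.$$

- Process 1 performs $a$, then $d$ resetting $x_1$, then a local action *test* guarded by $x_1\ge2\wedge x_3\le1$.
- Process 2 performs $b$, then $d$.
- Process 3 performs $a$ resetting $x_3$. It then performs either $c'$ with guard $x_3>1$ and stops, or $c$ with guard $x_3=1$. After $c$, it has invariant $x_3\le1$ and a local loop that resets $x_3$ when $x_3=1$.
- Process 4 performs $b$ resetting $x_4$. It then waits under the invariant $x_4\le1$ and performs $c$ or $c'$ when $x_4=1$.

The only foreign constraint is $x_3\le1$ in *test*. Two time units after $d$, either $c$ or $c'$ has occurred. From then on, $x_3\le1$ holds exactly when $a$ and $b$ had the same date. Both dates belong to the view of process 1 after $d$. So the network is view-closed.

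Suppose $N'$ is a diagonal-free implementation. Let $M'$ be its largest constant, and let $r$ be the number of clocks of its process 1. Fix a large integer $h$.

For each integer $k\in[1,h-2]$, choose a run up to time $h$ with $a$ and $b$ at time $k$ and no $d$. Let $\alpha_k$ consist of the trajectory of process 1 and that of process 3 up to $a$. Let $\beta_k$ consist of the trajectory of process 2 and that of process 4 up to $b$.

Apply an automorphism to each $\alpha_k$ so that the final clock values of process 1 are multiples of $1/(r+1)$. If $h$ is large enough, there are $k<l$ such that its final states in $\alpha_k$ and $\alpha_l$ differ only in clocks exceeding $M'$.

There is a run containing $\alpha_l$ and $\beta_l$. To obtain it, apply Lemma 1 to the ideal formed by $a$ and $b$, then substitute the silent tails of processes 1 and 2. By bisimilarity, this run can be continued with $d$ at time $h$ and *test* at time $h+2$.

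Processes 1 and 2 can make the same moves on $[h,h+2]$ from the final states of $\alpha_k$ and $\beta_l$. Indeed, diagonal-free constraints cannot distinguish values above $M'$, even after copying.

By Lemma 1 again, the initial parts of $\alpha_k$ and $\beta_l$ extend to a run up to time $h+2$ with $a$ at time $k$, $b$ at time $l$, $c'$ at time $l+1$, and no $d$. Substitute the trajectories of processes 1 and 2 just obtained. The resulting run performs *test* although $k\ne l$, a contradiction. This proves **Theorem B(2)**. ∎

## 8. Undecidability

A *register automaton* reads finite words over $\Delta\times(0,1)$, where $\Delta$ is finite. Its registers initially hold 0. A transition $(q,a,E,F,q')$ reads $(a,d)$ when $E$ is exactly the set of registers holding $d$, and stores $d$ in the registers of $F$. Universality of nondeterministic register automata is undecidable [11]; see also [8].

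We may assume that the given automaton $\mathcal R$ is complete, by adding a rejecting sink. We may also assume that it accepts some word of every length. For this, test the empty word separately, add a new label, and accept all words containing that label.

**The automaton $A_1$.** It has a clock $y$, a clock $r$ for each register, and a clock $x_a$ for each $a\in\Delta$. For each state $q$ of $\mathcal R$, it has a location $q$ with invariant $y<1$ and a location $\bar q$ with invariant $y\le1$. Both also have the invariants $r\le1$ and loops that reset $r$ when $r=1$. The other edges are as follows.

- Each transition $(q,a,E,F,q')$ gives an edge from $q$ to $\overline{q'}$ that resets $F\cup\{x_a\}$. Its guard requires $y>0$, $r=0$ for $r\in E$, and $0<r<1$ for $r\notin E$.
- An edge from $\bar q$ to $q$ resets $y$ when $y=1$.
- Each accepting $q$ has a synchronisation *end*, guarded by $y=0$, that resets all clocks of $A_1$ and enters a sink.

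All local edges have distinct visible labels. Thus $A_1$ reads exactly one letter $(a,d)$ in each interval $(k,k+1)$, at time $k+d$, and simulates $\mathcal R$. It can always let time diverge using local actions.

**The automaton $A_2$.** It has a clock $z$, an initial location $u$, and locations $u_*$ and $u_a$ for $a\in\Delta$. All have invariant $z\le1$. From each of them, a local action resets $z$ when $z=1$ and leads to $u$, and an unguarded *end* leads to a sink.

From $u$, a local action $o$ leads to $u_*$ with guard $0<z<1$. It also leads to each $u_a$, with guard $0<z<1\wedge x_a=0$.

Both automata are non-Zeno and have no silent edges, and $A_1$ is deterministic. We show that (BC1)–(BC3) can be met exactly when $\mathcal R$ is universal.

**Suppose $\mathcal R$ is universal.** Take $A_1'=A_1$, and obtain $A_2'$ by deleting the conjuncts $x_a=0$. Condition (BC2) is trivial. Condition (BC1) holds because $u_*$ and all the $u_a$ have the same invariant and outgoing edges.

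For (BC3), relate reachable contextual states that have the same value of $z$ and the same location, identifying $u_*$ with all the $u_a$. Related states allow the same delays and local actions. The synchronisation always carries the same label, and it is unavailable at non-integer times.

At an integer time $k$, the earlier $o$-steps have at most prescribed some of the $k$ letters read by $A_1$. By universality, an accepting run is consistent with these prescriptions. So *end* is available in both systems unless it has already occurred. The relation is a bisimulation.

**Suppose $\mathcal R$ rejects a word $w$ of length $k$.** For each letter $(a,d)$ of $w$, take the $o$-step to $u_a$ at the corresponding time. At time $k$ we reach a contextual state whose first component contains only ends of runs on $w$. This state does not allow *end*.

Assume that $A_1'\parallel A_2'$ satisfies (BC1)–(BC3). By (BC3), it has a contextual state $(S_1',s_2')$, reached at time $k$ without synchronising, that does not weakly allow *end*. Since no clocks are shared, $S_1'$ contains every state that $A_1'$ can reach at time $k$ without synchronising.

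Take an accepting run of $\mathcal R$ of length $k$, and the corresponding run of $A_1$ ending at time $k$ with $y=0$. By (BC2), $A_1'$ can produce the same visible behaviour, reaching some $s_1'\in S_1'$. Then $(s_1',s_2')$ is reachable in $A_1'\parallel A_2'$.

By (BC1), this state is bisimilar to an original state reached by the same visible behaviour. Since $A_1$ is deterministic, that original state allows *end*. Hence $(s_1',s_2')$ weakly allows *end*. Silent moves of $A_1'$ stay within $S_1'$, so $(S_1',s_2')$ weakly allows *end* as well. This contradiction proves **Theorem C**. ∎
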